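\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Almost all Schur forms can change sign]{Almost all Schur forms of Griffiths positive metrics can change sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffiths asked whether the Schur forms of a positively curved vector bundle are positive. Du has recently shown that the top Chern form need not be. We prove that this failure is the rule. In degree $k$ and rank at least $k$, all but a proportion $O(e^{-\sqrt k/5})$ of the Schur forms can change sign, and so can every non-zero linear combination of these. Moreover, a polynomial in the Chern forms which is always positive must have ordinary degree at least $\sqrt{2k/5}-1$. Both facts follow from a criterion in terms of Newton polytopes. We prove corresponding results for K\"ahler metrics of positive or negative sectional curvature, and for the Chern currents of singular metrics.
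\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider a holomorphic vector bundle $E$ of rank $r$, with a smooth hermitian metric $h$, over an $n$-dimensional complex manifold $X$. A real symmetric polynomial $P(x_1,\dots,x_r)$, homogeneous of degree $k\geq1$, is a polynomial in the elementary symmetric functions $c_1,\dots,c_r$. Inserting the Chern forms of $h$ gives a closed $(k,k)$-form $P(E,h)$. Fulton and Lazarsfeld \cite{FL} proved that $P\neq0$ is numerically positive for all ample bundles precisely when it is a non-negative combination of the Schur polynomials $s_\lambda$. Here $\lambda$ runs through the partitions of $k$ with at most $r$ parts, and $s_{(1,\dots,1)}=c_k$. Griffiths \cite{Gr} asked whether these polynomials give pointwise positive forms when $h$ is Griffiths positive. We take the question in its weakest sense, which makes negative answers the strongest.

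\begin{df}
A real $(k,k)$-form $u$ is \emph{weakly positive} if its restriction to every complex $k$-plane in every tangent space is a non-negative volume form. It is \emph{indefinite} if neither $u$ nor $-u$ is weakly positive. The same terms are used for currents, which are tested against strongly positive forms.
\end{df}

The question also matters for the singular metrics of Berndtsson and P\u aun \cite{BP}. L\"ark\"ang, Raufi, Ruppenthal and Sera \cite{LRRS} constructed Chern currents for such metrics, and products of them, as differences of closed positive currents. They pointed out that the positivity of the Chern currents depends on Griffiths' question (\cite{LRRS}, Remark 1.6 (iii)).

The answer is affirmative for $c_2$ (Griffiths \cite{Gr}, Fagioli \cite{Fag}), for $c_3$ (Wan \cite{Wan}), for the signed Segre forms (Guler \cite{Gu}), and for certain push-forwards from flag bundles (Diverio and Fagioli \cite{DF}). It is affirmative for all Schur forms if $h$ is Nakano or dual Nakano positive (Li \cite{Li}, Finski \cite{Fin}). On the other hand, Du \cite{Du} has found Griffiths positive metrics in every rank $r\geq9$ for which $c_r$ is negative somewhere.

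Du's examples concern one Schur polynomial in each degree, the one furthest from the Segre form. One might therefore hope that most of the Fulton--Lazarsfeld cone still consists of pointwise positive polynomials. The purpose of this paper is to show that a face of this cone which contains almost all of its extremal rays has no such polynomial other than zero. The obstruction can be read off from the \emph{Newton polytope} of $P$, the convex hull in $\R^r$ of the exponents of its monomials in $x_1,\dots,x_r$.

\begin{df}\label{df:crowded}
A vector of non-negative integers is \emph{crowded} if six of its entries are equal to some $a>0$, and three further entries are equal to some $a'>0$. We allow $a=a'$.
\end{df}

\begin{thm}\label{thm:main}
Assume that the Newton polytope of $P$ has a crowded vertex. Let $(E,h_0)$ be any Griffiths positive (negative) bundle of rank $r$ over a manifold $X$ of dimension $n\geq k$, and let $U\subseteq X$ be open and non-empty.

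Then there is a smooth Griffiths positive (negative) metric $h$ on $E$ such that $P(E,h)$ is indefinite on $U$. It can be chosen equal to $h_0$ outside a compact subset of $U$, and arbitrarily close to $h_0$ in $C^1$.
\end{thm}

\begin{cor}\label{cor:main}
The conclusion of Theorem~\ref{thm:main} holds for $P\neq0$ in each of the following cases.

\noindent(a) $P$ is a linear combination of Schur polynomials $s_\lambda$ with $\lambda$ crowded. The proportion of partitions of $k$ which are not crowded is $O(e^{-\sqrt k/5})$.

\noindent(b) $P$ has ordinary degree at most $d$ as a polynomial in $c_1,\dots,c_r$, and
$$k>\tfrac52\,d(d+1)+3.$$
In particular, this holds if $d<\sqrt{2k/5}-1$.

\noindent(c) $P=c_j\,Q(c_1,\dots,c_{j-9})$ for some $9\leq j\leq r$ and some polynomial $Q$.
\end{cor}

Thus, when $r\geq k$, there is a linear subspace of almost full dimension in the space of characteristic forms of degree $k$, on which Griffiths positivity implies no pointwise linear inequality at all.

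\begin{ex}
Fagioli \cite{Fag} proved that $c_1c_2-c_3$ is weakly positive in rank three. By (a), the form $c_1c_{k-1}-c_k=s_{(2,1,\dots,1)}$ can change sign when $r\geq k\geq11$. By (b), so can every non-zero expression $\sum_j b_j\,c_jc_{k-j}$ when $k\geq19$. By (c), for $j\geq10$ no power of $c_1$ makes $c_1^m c_j$ positive.
\end{ex}

A different way to look for positivity is to twist by the determinant. Let $\Theta$ be the normalized curvature of $E$. The formal twist $E\otimes(\det E)^t$ has curvature $\Theta+t(\tr\Theta)I$. For $t=1$ it is Nakano positive by Demailly and Skoda \cite{DS}, so its Schur forms are positive. Since $\tr\Theta$ is a sum of $r$ terms, one could expect $t$ of order $1/r$ to suffice. This is not so.

\begin{prop}\label{prop:twist}
There is an absolute constant $t_0>0$ with the following property. For $r\geq9$, every Griffiths positive bundle of rank $r$ over an $r$-dimensional manifold has a Griffiths positive metric such that, at some point, $\det(\Theta+t(\tr\Theta)I)<0$ for all $t\in[0,t_0]$.
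\end{prop}

The curvature of a K\"ahler metric has extra symmetries, and a sign for its sectional curvature is a stronger assumption than a sign in the sense of Griffiths. Even together, these conditions do not change the picture.

\begin{thm}\label{thm:kahler}
Let $(X,\omega_0)$ be a K\"ahler manifold of dimension $n$ with positive (negative) Riemannian sectional curvature. Let $r=n\geq k$, and assume that the Newton polytope of $P$ has a crowded vertex with $\ell$ non-zero entries, such that
\begin{equation}\label{eq:room}
\ell+6a+3a'\leq n,
\end{equation}
where $a,a'$ are as in Definition~\ref{df:crowded}. Then there is a K\"ahler form $\omega=\omega_0+i\partial\bar\partial\varphi$ with positive (negative) sectional curvature such that $P(T_X,\omega)$ is indefinite.

Condition \eqref{eq:room} is automatic if $n\geq k+9$. For any $n\geq k$, it fails for only $O(k^2)$ crowded partitions of $k$.
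\end{thm}

In particular, on $\mathbb P^n$ or on a compact ball quotient, almost all Schur forms of top degree change sign for suitable K\"ahler metrics whose sectional curvature has a sign. This may be compared with Geroch's Riemannian example for the Euler form \cite{Ge}, although $c_n$ itself does not satisfy \eqref{eq:room}.

Finally, we turn to singular metrics. Assume that $E$ has a smooth Griffiths positive metric. Let $\mathcal H$ be the closure of the set of such metrics in the space of continuous, positive definite metrics, with the topology of locally uniform convergence. Every $h\in\mathcal H$ is Griffiths positive in the sense of \cite{BP}, and \cite{LRRS} defines the current $P(E,h)$. Here the sign changes are generic, and they occur everywhere.

\begin{thm}\label{thm:currents}
There is a dense $G_\delta$-subset of $\mathcal H$ whose elements $h$ have the following property. For every $P$ of degree $k\leq n$ whose Newton polytope has a crowded vertex, the current $P(E,h)$ is indefinite on every non-empty open subset of $X$.
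\end{thm}

\begin{remark}
(i) The negative sign comes from Du's tensor of rank nine, which we quote in Theorem~\ref{thm:Du}. What is new is the passage from this tensor to general polynomials, and to K\"ahler curvature. The tools for it, conical polynomials and Cayley's identity, are classical; see \cite{FK} and \cite{CSS}.

\noindent(ii) We do not give a complete classification. We make no claim about partitions that are not crowded, and we do not know whether the order $\sqrt k$ in Corollary~\ref{cor:main} (b) is optimal. In particular, we do not decide whether $c_4$ is always weakly positive. The main step, Proposition~\ref{prop:transfer}, is stated so that any smaller negative example can be inserted into it.
\end{remark}

Section 2 relates the vertices of the Newton polytope to products of minors of the curvature. Section 3 contains two determinant identities, Du's example, and a way to prescribe curvature at a point. Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Proposition~\ref{prop:twist} are proved in section 4. Sections 5 and 6 treat K\"ahler metrics and currents.

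\section{Conical forms}

\noindent A \emph{curvature matrix} of rank $r$ on a complex vector space $V$ is an $r\times r$ matrix $\Theta=(\Theta_{pq})$ of constant $(1,1)$-forms on $V$, with $\overline{\Theta_{pq}}=\Theta_{qp}$. We call it \emph{semipositive} if $\sum\Theta_{pq}\bar v_pv_q$ is a semipositive $(1,1)$-form for every $v\in\C^r$, and \emph{positive} if this form is positive definite for $v\neq0$. In a unitary frame, $i/2\pi$ times the Chern curvature at a point is a curvature matrix, and these are Griffiths' conditions.

Sums, block sums and linear pull-backs of semipositive matrices are semipositive. A semipositive $\Theta$ is the limit of the positive matrices $\Theta+\eps\omega I$, where $\omega$ is a constant K\"ahler form on $V$.

The entries of $\Theta$ commute. Hence $P(\Theta)$ is defined through
\begin{equation}\label{eq:minors}
c_j(\Theta)=\sum_{|J|=j}\det(\Theta_{pq})_{p,q\in J}.
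\end{equation}
Let $\Delta_j(\Theta)$ be the term with $J=\{1,\dots,j\}$. For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_r\geq0)$, put $\lambda_{r+1}=0$ and
$$\Delta_\lambda(\Theta):=\bigwedge_{j=1}^r\Delta_j(\Theta)^{\lambda_j-\lambda_{j+1}}.$$
This is the conical polynomial of \cite{FK}, evaluated on $\Theta$. It depends on the frame. Nevertheless it is a limit of characteristic forms, because a rescaling of the frame preserves positivity.

\begin{prop}\label{prop:vertex}
Let $\lambda$ be a vertex of the Newton polytope of $P$, with its entries arranged in decreasing order, and let $b\neq0$ be the coefficient of $x^\lambda$ in $P$. There is $w\in\R^r$ such that, for every curvature matrix $\Theta$ of rank $r$,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{-\la w,\lambda\ra}P(D_t\Theta D_t)=b\,\Delta_\lambda(\Theta),\qquad D_t:=\diag(t^{w_1/2},\dots,t^{w_r/2}).
\end{equation}
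If $\Theta$ is positive, then so is $D_t\Theta D_t$.
\end{prop}

\begin{proof}
The vectors $w$ for which a given vertex is the only exponent of $P$ maximizing $\la w,\cdot\ra$ form a non-empty open set. Choose one with distinct entries. Since $P$ is symmetric, we may permute $w$ and the vertex together, so that $w_1>\dots>w_r$.

Write $P=\sum_\nu b_\nu C_\nu$, where $\nu$ runs through partitions and $C_\nu=\prod_jc_j^{\nu_j-\nu_{j+1}}$. The unique monomial of highest $w$-weight in $c_j$ is $x_1\cdots x_j$, so that of $C_\nu$ is $x^\nu$. Let $M$ be the maximum of $\la w,\nu\ra$ over all $\nu$ with $b_\nu\neq0$. Then the part of $P$ of highest weight is
$$\sum_{\la w,\nu\ra=M}b_\nu x^\nu.$$
By the choice of $w$ this is a single monomial, whose exponent is both a partition and a permutation of $\lambda$. Hence $b_\lambda=b$, and $\la w,\nu\ra<\la w,\lambda\ra$ for all other $\nu$ with $b_\nu\neq0$.

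By \eqref{eq:minors}, $c_j(D_t\Theta D_t)=t^{w_1+\dots+w_j}(\Delta_j(\Theta)+o(1))$. Therefore
$$C_\nu(D_t\Theta D_t)=t^{\la w,\nu\ra}\big(\Delta_\nu(\Theta)+o(1)\big),$$
and \eqref{eq:limit} follows. For the last assertion, replace $v$ by $D_tv$ in the definition of positivity.
\end{proof}

\section{Preliminaries}

\noindent On $\C^m$ we write
$$\theta^{(m)}:=(i\,dz_p\w d\bar z_q)_{p,q=1}^m,\qquad dV_m:=\bigwedge_{p=1}^m i\,dz_p\w d\bar z_p.$$
The matrix $\theta^{(m)}$ is semipositive, since $\sum\theta^{(m)}_{pq}\bar v_pv_q=i\alpha\w\bar\alpha$ with $\alpha=\sum\bar v_pdz_p$. For polynomials in an $m\times m$ matrix $Y=(y_{pq})$, let $\det(\partial)$ denote the operator $\det(\partial/\partial y_{pq})$.

\begin{lma}\label{lma:cayley}
Let $B$ be a curvature matrix of rank $m$ on $V$, and regard $B+\theta^{(m)}$ as a curvature matrix on $V\oplus\C^m$. For a polynomial $F(Y)$, the component of $F(B+\theta^{(m)})$ of full degree along $\C^m$ is
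$$(\det(\partial)F)(B)\w dV_m.$$
For $F=(\det Y)^a$ with $a\geq1$, this equals $a(a+1)\cdots(a+m-1)\,(\det B)^{a-1}\w dV_m$.
\end{lma}

\begin{proof}
By Taylor's formula, the component in question is
$$\frac1{m!}\Big(\sum\theta^{(m)}_{pq}\frac{\partial}{\partial y_{pq}}\Big)^mF,$$
evaluated at $B$. For commuting variables $t_{pq}$ we have $(\sum t_{pq}\theta^{(m)}_{pq})^m=m!\det(t_{pq})\,dV_m$, which gives the first statement. The second follows from Cayley's identity,
$$\det(\partial)(\det Y)^a=a(a+1)\cdots(a+m-1)(\det Y)^{a-1};$$
see \cite{CSS}, Theorem 2.1.
\end{proof}

Next we recall Du's example. For a $9\times9$ matrix $Y$, let $S$ be its upper left $6\times6$ block, and let $Y_1,Y_2,Y_3$ be its diagonal $3\times3$ blocks. With $J=\left(\begin{smallmatrix}0&I_3\\-I_3&0\end{smallmatrix}\right)$, put
$$\Phi(Y)=\diag(Y_3,Y_3^{T})+(\tr S)I_6-S-JS^TJ^*,\qquad \Phi'(Y)=Y_1+Y_2^T.$$

\begin{thm}[Du, \cite{Du}, section 2]\label{thm:Du}
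The linear maps $\Phi$ and $\Phi'$ take positive semidefinite matrices to positive semidefinite matrices, and
$$\det(\partial)\big(\det\Phi(Y)\det\Phi'(Y)\big)=-1536.$$
\end{thm}

Since $-i\theta^{(9)}(\xi,\bar\xi)=\xi\xi^*$, the matrices $A=\Phi(\theta^{(9)})$ and $A'=\Phi'(\theta^{(9)})$ are semipositive curvature matrices on $\C^9$, of ranks $6$ and $3$. Lemma~\ref{lma:cayley} with $B=0$ gives
\begin{equation}\label{eq:Du}
\det A\w\det A'=-1536\,dV_9.
\end{equation}
This splitting is the origin of the numbers six and three in Definition~\ref{df:crowded}.

To pass from matrices to metrics we use a slowly varying cut-off, as in \cite{Du}, Proposition 3.2. Fix a smooth $\psi:\R\to[0,1]$ which is $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For $0<\eps<1$ put
$$\chi_\eps(z)=\psi\big(\eps\log(|z|/\eps)\big),\qquad z\in\C^n.$$
This function is $1$ near the origin, is supported in $\{|z|<\eps\}$, and satisfies
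\begin{equation}\label{eq:cutoff}
|z|^j\,|D^j\chi_\eps(z)|\leq C_j\eps,\qquad j\geq1.
\end{equation}

\begin{lma}\label{lma:prescribe}
Let $(E,h_0)$ be Griffiths positive, and fix coordinates centered at $x\in X$. Let $\Theta$ be a positive curvature matrix of rank $r$ on $\C^n$. For small $\eps$ there are Griffiths positive metrics $h_\eps$, equal to $h_0$ outside $\{|z|<\eps\}$, whose curvature matrix at $x$ is $\Theta$ in some unitary frame. Moreover, $h_\eps\to h_0$ in $C^1$.
\end{lma}

\begin{proof}
In a holomorphic frame which is normal at $x$, we have $h_0=I-Q_0(z)+O(|z|^3)$. Here $Q_0$ is a hermitian matrix of polynomials of bidegree $(1,1)$, and $Q_0(\xi)$ is the curvature at $x$ in the direction $\xi$. Put $Q_1(\xi)=-2\pi i\,\Theta(\xi,\bar\xi)$. There is $c>0$ such that both $Q_0(\xi)$ and $Q_1(\xi)$ are at least $c|\xi|^2I$. Define
$$h_\eps=h_0-\chi_\eps\,(Q_1-Q_0).$$
By \eqref{eq:cutoff}, $h_\eps\to h_0$ in $C^1$, and for $|z|\leq\eps$,
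$$-\partial_\xi\bar\partial_\xi h_\eps=(1-\chi_\eps)Q_0(\xi)+\chi_\eps Q_1(\xi)+O(\eps)|\xi|^2.$$
This is positive definite for small $\eps$ and $\xi\neq0$. The curvature of $h_\eps$ in the direction $\xi$, as a hermitian form on the fiber, is obtained by adding the semipositive term $(\partial_\xi h_\eps)^*h_\eps^{-1}(\partial_\xi h_\eps)$. So $h_\eps$ is Griffiths positive. Near $x$ we have $h_\eps=I-Q_1(z)+O(|z|^3)$, which gives the required curvature.
\end{proof}

\section{Sign changes}

\noindent By Proposition~\ref{prop:vertex}, we need to make $\Delta_\lambda$ negative. On a block diagonal matrix adapted to $\lambda$, this form is a product of powers of determinants. Some of these powers may be even, but Lemma~\ref{lma:cayley} lowers each of them to one without affecting the sign.

\begin{prop}\label{prop:transfer}
Let $A_1,\dots,A_s$ be semipositive curvature matrices of ranks $m_1,\dots,m_s$ on $\C^m$, where $m=\sum m_\nu$, such that
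$$\det A_1\w\dots\w\det A_s<0.$$
Let $\lambda$ be a partition of $k$ with at most $r$ parts. Assume that there are disjoint intervals $J_\nu\subseteq\{1,\dots,r\}$, of lengths $m_\nu$, on which $\lambda$ has constant values $a_\nu>0$. Then there are semipositive matrices $\Theta^\pm$ of rank $r$ on $\C^k$ with
$$\Delta_\lambda(\Theta^-)<0<\Delta_\lambda(\Theta^+).$$
\end{prop}

\begin{proof}
Let $\omega_j$ be the standard K\"ahler form on $\C^{\lambda_j}$, with $\omega_j=0$ if $\lambda_j=0$. On $\bigoplus_j\C^{\lambda_j}$, the matrix $\Theta^+=\diag(\omega_1,\dots,\omega_r)$ satisfies $\Delta_\lambda(\Theta^+)=\bigwedge_j\omega_j^{\lambda_j}>0$.

For $\Theta^-$, let $N$ be the set of indices outside the intervals $J_\nu$, and split
\begin{equation}\label{eq:split}
\C^k=V_0\oplus\bigoplus_{j\in N}\C^{\lambda_j},\qquad V_0=\C^m\oplus\bigoplus_{\nu=1}^s(\C^{m_\nu})^{\oplus(a_\nu-1)}.
\end{equation}
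Let $\theta_{\nu,1},\dots,\theta_{\nu,a_\nu-1}$ be the matrices $\theta^{(m_\nu)}$ on the $a_\nu-1$ copies of $\C^{m_\nu}$, and put
$$B_\nu=A_\nu+\theta_{\nu,1}+\dots+\theta_{\nu,a_\nu-1}.$$
Let $\Theta^-$ be block diagonal, with the block $B_\nu$ in the positions $J_\nu$ and the entry $\omega_j$ in each position $j\in N$. It is semipositive.

The minor $\Delta_j$ occurs in $\Delta_\lambda$ only if $\lambda_j>\lambda_{j+1}$, and then $\{1,\dots,j\}$ is a union of blocks. It follows that
$$\Delta_\lambda(\Theta^-)=\bigwedge_{\nu=1}^s(\det B_\nu)^{a_\nu}\w\bigwedge_{j\in N}\omega_j^{\lambda_j}.$$
This form has top degree on $\C^k$, so it has full degree along each summand in \eqref{eq:split}. The coordinates of each copy of $\C^{m_\nu}$ occur only in the factor $(\det B_\nu)^{a_\nu}$. We may therefore apply Lemma~\ref{lma:cayley} to these copies one at a time. Each application removes one $\theta_{\nu,l}$ from $B_\nu$, lowers the exponent by one, and contributes a positive volume form on that copy. In the end we are left with $\det A_1\w\dots\w\det A_s$, multiplied by a positive volume form on the complement of $\C^m$. This is negative.
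\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $P(E^*,h^*)=(-1)^kP(E,h)$, we may assume that $h_0$ is Griffiths positive. Let $\lambda$ be the crowded vertex, in decreasing order. By \eqref{eq:Du}, Proposition~\ref{prop:transfer} applies with $(m_1,m_2)=(6,3)$.

Pull $\Theta^\pm$ back by the projection $\C^n\to\C^k$, and add a small multiple of $\omega I$. The resulting matrices are positive, and their conical forms $\Delta_\lambda$ still have opposite signs on $\C^k$. Proposition~\ref{prop:vertex}, with $t$ large, now gives positive matrices $\Theta_1,\Theta_2$ on $\C^n$ such that
\begin{equation}\label{eq:signs}
P(\Theta_1)|_{\C^k}<0<P(\Theta_2)|_{\C^k}.
\end{equation}
It remains to apply Lemma~\ref{lma:prescribe} at two different points of $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Fix $w_1>\dots>w_r$ such that $\la w,\cdot\ra$ is injective on the exponents of degree $k$. For $P\neq0$, the exponent of highest weight is a vertex of the Newton polytope. We show that it is crowded.

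(a) The monomial of highest weight in $s_\lambda$ is $x^\lambda$. So the exponent of highest weight in $P$ is one of the partitions in its Schur expansion, and is crowded.

To count the partitions which are not crowded, let $q(j)$ be the number of partitions of $j$ in which every part occurs at most five times. The function $g(x)=\log(1+e^{-x}+\dots+e^{-5x})$ is decreasing, and
$$\int_0^\infty g(x)\,dx=\int_0^\infty\log\frac{1-e^{-6x}}{1-e^{-x}}\,dx=\frac{5\pi^2}{36}.$$
For $j\leq k$ and $\tau>0$, the generating function of $q$ gives
$$q(j)\leq\exp\Big(\tau k+\sum_{l\geq1}g(\tau l)\Big)\leq\exp\Big(\tau k+\frac{5\pi^2}{36\tau}\Big).$$
The best choice of $\tau$ yields $q(j)\leq e^{\pi\sqrt{5k}/3}$.

In a partition which is not crowded, at most one value occurs more than five times, and it then occurs six, seven or eight times. By removing these parts, we see that there are at most $(3k+1)e^{\pi\sqrt{5k}/3}$ such partitions of $k$. By Hardy and Ramanujan \cite{HR}, the number of all partitions is asymptotic to $e^{\pi\sqrt{6k}/3}/(4\sqrt3\,k)$. Since $\pi(\sqrt6-\sqrt5)/3>1/5$, the estimate follows.

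(b) All entries of all exponents of $P$ are at most $d$. Consider a partition of $k$ with parts at most $d$ which is not crowded. If each part occurs at most five times, then $k\leq\frac52d(d+1)$. Otherwise one value occurs at most eight times, and the others at most twice, so that $k\leq d(d+7)$. For every integer $d\geq1$ we have $d(d+7)\leq\frac52d(d+1)+3$. Both cases thus contradict the hypothesis. The last sentence of (b) follows from $\frac52d(d+1)+3\leq\frac52(d+1)^2$.

(c) The monomial of highest weight in $Q(c_1,\dots,c_{j-9})$ involves only $x_1,\dots,x_{j-9}$. After multiplication by $x_1\cdots x_j$, its exponent has nine entries equal to one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
Put $m=r-9$ and $\Theta_0=A\oplus A'$, and consider the block sum $\Theta=\Theta_0\oplus\theta^{(m)}$ on $\C^9\oplus\C^m$. Write $\alpha=\tr\Theta_0$ and $\eta=\tr\theta^{(m)}$. Lemma~\ref{lma:cayley} gives $\det\theta^{(j)}=j!\,dV_j$, and so $c_j(\theta^{(m)})=\eta^j$. Hence
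\begin{align*}
\det\big(\Theta+t(\alpha+\eta)I\big)
&=\sum_{j=0}^9\sum_{l=0}^m t^{j+l}\,c_{9-j}(\Theta_0)\w(\alpha+\eta)^{j+l}\w\eta^{m-l}\\
&=\sum_{j=0}^9t^j\Big(\sum_{l=0}^m\binom{j+l}{j}t^l\Big)\,c_{9-j}(\Theta_0)\w\alpha^j\w\eta^m.
\end{align*}
For $0\leq t<1$, the inner sum lies between $1$ and $(1-t)^{-j-1}$. By \eqref{eq:Du}, for $t\leq1/2$ the whole expression is at most $(-1536+Ct)\,dV_9\w\eta^m$, where $C$ depends only on $\Theta_0$. So it is negative on an interval $[0,t_0]$ independent of $r$. By compactness, this remains true when $\Theta$ is replaced by a sufficiently close positive matrix. Now apply Lemma~\ref{lma:prescribe}.
\end{proof}

\section{K\"ahler metrics}

\noindent A K\"ahler curvature tensor on $T=\C^n$ is the same as a hermitian form $H$ on the symmetric square $S^2T$, through $R(x,\bar y,z,\bar u)=H(xz,yu)$. Its curvature matrix is, up to a positive constant,
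$$\Theta^H_{pq}=i\sum_{j,l}H(e_je_q,e_le_p)\,dz_j\w d\bar z_l.$$
The sectional curvature of the real plane spanned by $x$ and $y$ is a positive multiple of
$$\sigma_H(x,y)=H(xy,xy)-\operatorname{Re}H(x^2,y^2).$$
The tensors with positive sectional curvature thus form an open convex cone $\mathcal S(T)$. It is invariant under $GL(T)$, and it contains the Fubini--Study tensor.

Let $\mathcal K(T)$ be the closure of the set of matrices $g^*\Theta^H$, where $H\in\mathcal S(T)$ and $g\in GL(T)$. Here $g^*$ pulls back the entries as forms, and does not act on the matrix indices. Although the matrices of Proposition~\ref{prop:transfer} lack the K\"ahler symmetries, we will see that they belong to $\mathcal K(T)$ once the coordinates are suitably ordered.

\begin{lma}\label{lma:extend}
Let $T=T_1\oplus T_2$ be a splitting into coordinate subspaces. Let $\Theta_1\in\mathcal K(T_1)$, and let $\Theta'$ be a semipositive curvature matrix of rank $\dim T_1$ on $T_2$. Then the block sum $(\Theta_1+\Theta')\oplus0$ belongs to $\mathcal K(T)$.
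\end{lma}

\begin{proof}
Since $0\in\mathcal K(T)$, we may assume that both summands are non-zero. By approximation and pull-back, we may also assume that $\Theta'$ is positive, and that $\Theta_1=\Theta^{H_1}$ with $H_1\in\mathcal S(T_1)$. Choose $H_2\in\mathcal S(T_2)$. The formula
$$H'(xz,yu)=-i\sum_{p,q}\Theta'_{pq}(x,\bar y)\,z_q\bar u_p,\qquad x,y\in T_2,\quad z,u\in T_1,$$
defines a hermitian form on the middle summand of $S^2T=S^2T_1\oplus(T_2\otimes T_1)\oplus S^2T_2$. Extend $H_1$, $H'$ and $H_2$ by zero to $S^2T$.

The tensor $H_1+H_2$ has non-negative sectional curvature. This curvature vanishes on a real plane only if the projections of the plane to $T_1$ and $T_2$ have real dimension at most one. Such a plane is spanned by some $z\in T_1$ and $x\in T_2$, and then $\sigma_{H'}(x,z)=H'(xz,xz)>0$. By compactness of the Grassmannian, $CH_1+H'+CH_2\in\mathcal S(T)$ for all large $C$.

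Take $C=\eps^{-1/4}$, and rescale $T_1$ by $\eps^{1/16}$ and $T_2$ by $\eps^{7/16}$. We find that
$$H_\eps=H_1+\eps H'+\eps^{3/2}H_2\in\mathcal S(T)$$
for small $\eps$. Let $g_\eps$ be the identity on $T_1$ and multiplication by $\eps^{-1/2}$ on $T_2$. With respect to the splitting of the matrix indices,
$$g_\eps^*\Theta^{H_\eps}=\begin{pmatrix}\Theta_1+\Theta'&O(\eps^{1/2})\\O(\eps^{1/2})&O(\eps^{1/2})\end{pmatrix}.$$
Letting $\eps\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
Let $\lambda$ be the vertex, in decreasing order, and let $J_1,J_2$ be intervals of lengths six and three on which it equals $a$ and $a'$. Put $N_+=\{1,\dots,\ell\}\setminus(J_1\cup J_2)$. Split $T=T_1\oplus T_2\oplus T_3$ according to the index sets $N_+$, $J_1\cup J_2$ and $\{\ell+1,\dots,n\}$.

We embed the space $\C^k$ of \eqref{eq:split} in $T$ as a coordinate subspace, as follows. The summand $V_0$ has dimension $6a+3a'$, and by \eqref{eq:room} we can place it in $T_3$. For $j\in N_+$, one coordinate direction of $\C^{\lambda_j}$ is sent to $e_j$. The remaining directions are sent to any unused coordinates, which is possible since $n\geq k$. Extend $\Theta^-$ to $T$ by the coordinate projection.

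Along $T_1$, the matrix $\Theta^-$ is $\diag(i\,dz_j\w d\bar z_j)_{j\in N_+}$. This is the curvature of a product of round spheres, which lies in the closure of $\mathcal S(T_1)$. Along $T_2$, the matrix $\Theta^-$ involves only matrix indices belonging to $T_1$. Along $T_3$, it involves only those belonging to $T_1\oplus T_2$. Two applications of Lemma~\ref{lma:extend} show that $\Theta^-\in\mathcal K(T)$. The same argument, with $N_+=\{1,\dots,\ell\}$ and no intervals, applies to $\Theta^+$.

Consequently there are $H^\pm\in\mathcal S(T)$ such that $\pm\Delta_\lambda(\Theta^{H^\pm})$ is strictly positive on some $k$-plane. Let $D_t$ be as in Proposition~\ref{prop:vertex}, and let $H^\pm_t\in\mathcal S(T)$ be the pull-back of the full tensor $H^\pm$ by $D_t$. Then
$$P\big(\Theta^{H_t^\pm}\big)=D_t^*\,P\big(D_t\Theta^{H^\pm}D_t\big).$$
By \eqref{eq:limit}, for large $t$ one of these forms is strictly positive on some $k$-plane, and the other is strictly negative on some $k$-plane. The tensors $-H_t^\pm$ have negative sectional curvature and the same property.

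It remains to prescribe these two tensors at two points of $X$. We treat positive curvature, the other case being identical. In K\"ahler normal coordinates, $\omega_0$ has a potential
$$\varphi_0=|z|^2-\tfrac14H_0(z^2,z^2)+O(|z|^5),\qquad H_0\in\mathcal S(T).$$
Given $H\in\mathcal S(T)$, replace it by $\varphi_0-\frac14\chi_\eps\,(H-H_0)(z^2,z^2)$. On $\{|z|\leq\eps\}$, the new metric is $I+O(\eps^2)$ and its first derivatives are $O(\eps)$. By \eqref{eq:cutoff}, its curvature tensor there is
$$(1-\chi_\eps)H_0+\chi_\eps H+O(\eps).$$
For small $\eps$ this belongs to the open convex cone $\mathcal S(T)$. At the origin the curvature is exactly $H$. This proves the first assertion.

Finally,
$$\ell+6a+3a'=k+9-\sum_{j\in N_+}(\lambda_j-1),$$
so \eqref{eq:room} holds if $n\geq k+9$. If it fails for some $n\geq k$, then the sum is at most $8$. This leaves boundedly many possibilities for the parts $\lambda_j>1$ with $j\in N_+$, and at most $k^2$ for $(a,a')$. These data determine $\lambda$.
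\end{proof}

\section{Chern currents}

\noindent We use the following case of \cite{LRRS}, Theorem 1.5. Let $h$ be a continuous, positive definite metric which is Griffiths positive in the singular sense. Then the products of its Chern currents are defined, and if smooth Griffiths positive metrics $h_j$ tend to $h$ locally uniformly, the corresponding products of Chern forms tend to them as currents.

By a diagonal argument, it follows that for each test form $\beta$, the function
\begin{equation}\label{eq:pairing}
(P,h)\longmapsto\int_XP(E,h)\w\beta
\end{equation}
is jointly continuous in $h\in\mathcal H$ and in polynomials $P$ of a fixed degree.

\begin{proof}[Proof of Theorem~\ref{thm:currents}]
Taking logarithms with respect to a reference metric identifies $\mathcal H$ with a closed subset of a Fr\'echet space. So $\mathcal H$ is a Baire space.

For $k\leq n$, let $\mathcal N_k$ be the set of $P$ of degree $k$ such that $P(\Theta)|_{\C^k}<0$ for some positive $\Theta$ of rank $r$ on $\C^n$. This set is open. By \eqref{eq:signs}, it contains both $P$ and $-P$ if the Newton polytope of $P$ has a crowded vertex.

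Let $K\subset\mathcal N_k$ be compact, and let $U\subseteq X$ be open and non-empty. Define $\mathcal G(K,U)$ as the set of $h\in\mathcal H$ with the following property: for every $P\in K$, there is a strongly positive test form $\beta$ with support in $U$ which makes \eqref{eq:pairing} negative. By continuity and the compactness of $K$, this set is open.

It is also dense. By compactness, there are positive matrices $\Theta_1,\dots,\Theta_L$ such that each $P\in K$ satisfies $P(\Theta_l)|_{\C^k}<0$ for some $l$. By Lemma~\ref{lma:prescribe}, any smooth Griffiths positive metric can be approximated by Griffiths positive metrics $h$ which have these curvature matrices at distinct points $x_1,\dots,x_L$ of $U$. Given $P\in K$, choose $l$ as above. In the coordinates at $x_l$, take
$$\beta=\rho\bigwedge_{j>k}i\,dz_j\w d\bar z_j,$$
where $\rho\geq0$ is a non-zero test function supported close enough to $x_l$. Then \eqref{eq:pairing} is negative, so $h\in\mathcal G(K,U)$.

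Let $U$ run through a countable basis of $X$, and $K$ through a countable exhaustion of each $\mathcal N_k$ by compact sets. The intersection of the sets $\mathcal G(K,U)$ is a dense $G_\delta$ with the required property.
\end{proof}

\end{document}
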